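\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\whp}{\emph{whp}}

\title{A short proof of the Krivelevich--Sudakov--Wormald theorem\\ on regular induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Sudakov and Wormald showed that the maximum order of a regular induced subgraph of $G(n,1/2)$ is typically about $n^{2/3}$. We give a short, self-contained proof of their theorem. It uses neither asymptotic enumeration of graphs nor switchings, and rests on one elementary inequality for a product of cosines.
\end{abstract}

\section{Introduction}

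How large a regular induced subgraph must a graph on $n$ vertices contain? This question goes back to Erd\H{o}s, Fajtlowicz and Staton (see \cite{Er}). Cliques and independent sets are regular, so Ramsey's theorem guarantees $\Omega(\log n)$ vertices, and it is conjectured that the truth has a larger order of magnitude. In the other direction, Bollob\'as proved an upper bound of $n^{1/2+o(1)}$. This was sharpened by Alon, Krivelevich and Sudakov \cite{AKS}, and recently brought down to $O(\sqrt n)$ by Dyson and McKay \cite{DM}.

Much more is known for the random graph $G(n,1/2)$, in which every pair of vertices is an edge with probability $1/2$, independently of the other pairs. As usual, an event holds \emph{with high probability} (\whp) if its probability tends to $1$ as $n\to\infty$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Krivelevich, Sudakov and Wormald \cite{KSW}]\label{main}
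Let $G=G(n,1/2)$.
\begin{itemize}
\item[(i)] With high probability, $G$ has no regular induced subgraph on more than $2n^{2/3}$ vertices.
\item[(ii)] If $k=o(n^{2/3})$ and $k\equiv1\pmod 4$, then \whp\ $G$ has a $(k-1)/2$-regular induced subgraph on $k$ vertices.
\end{itemize}
\end{theorem}

The congruence in (ii) is implicit in \cite{KSW}, since for other $k$ there is no $(k-1)/2$-regular graph of order $k$. We treat those $k$ as well, with a neighbouring degree, at the end of the paper.

The original proof starts from the formula of McKay and Wormald \cite{MW} for the number of dense graphs with given degrees, and obtains (ii) by the second moment method. Its hardest step shows that fixing the edges among $o(\sqrt k)$ vertices raises the probability that $G(k,1/2)$ is $(k-1)/2$-regular by a factor of at most $1+o(1)$. This is done by a delicate comparison of graph counts. The same estimate follows from a later theorem of McKay \cite{McK}, whose proof is a long saddle-point calculation.

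We need none of these results, for two reasons. First, it suffices to find the subgraph with \emph{constant} probability in a random graph on $O(k^{3/2})$ vertices, because $G(n,1/2)$ contains many independent copies of that graph. We can therefore lose constant factors everywhere. Second, to this accuracy the relevant Fourier integral is easy to bound. The integrand is dominated by products of functions of one variable (Lemma~\ref{point}), and the same bound handles the conditioning.

Several ingredients come from earlier work. The integral is the one used in \cite{MW} and, with some pairs deleted, in \cite{McK}. Splitting the second moment according to the size of the overlap follows \cite{KSW}. The binomial estimate that we use for large overlaps has close relatives in \cite{KSW} and in the work of Levy \cite{Le} on inhomogeneous random graphs, where a correlation bound of the same shape as our Lemma~\ref{upper} appears as a hypothesis. Amplifying a probability by independent trials is a standard device.

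Section 2 sets up the integral, bounds it from above and deduces part (i). Part (ii) is proved in Section 3, apart from one lemma, which is established in Section 4. We close with some remarks in Section 5.

\section{Notation, the integral and the upper bound}

All constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $k$ is assumed to be large unless we say otherwise. We write $[k]=\{1,\dots,k\}$, and $G[I]$ for the subgraph of $G$ induced by $I$. Put
\[
\beta=\sqrt{\frac{2}{\pi k}}\,.
\]
We will use the following estimate, valid for $a\ge1$:
\begin{equation}\label{w}
w(a):=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-\frac a2\sin^2t}\,dt=\sqrt{\frac{2}{\pi a}}\,\bigl(1+O(1/a)\bigr).
\end{equation}
Indeed, the range $|\sin t|>1/2$ contributes at most $e^{-a/8}$. On the remaining range, the substitution $x=\sin t$, $dt=(1+O(x^2))\,dx$, gives a Gaussian integral. In particular $w(k)^k=O(\beta^k)$.

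Let $\mu$ be the uniform probability measure on $[-\pi/2,\pi/2)^k$. For a point $\theta$ of this cube and a set $I\subseteq[k]$, write $s_v=\sin\theta_v$, $c_v=\cos\theta_v$ and
\[
S=\sum_{v\in[k]}s_v^2,\qquad S_I=\sum_{v\in I}s_v^2,\qquad
\Phi_I=\prod_{\substack{u<v\\ \{u,v\}\not\subseteq I}}\cos(\theta_u+\theta_v),\qquad \Phi=\Phi_\emptyset .
\]

Let $G=G(k,1/2)$ and let $d$ be an integer. The indicator of the event that $G$ is $d$-regular equals
\[
\int\exp\Bigl(2\ii\sum_v\theta_v\bigl(\deg_G(v)-d\bigr)\Bigr)\,d\mu .
\]
Take expectations, and note that $\sum_v\theta_v\deg_G(v)=\sum_{uv\in E(G)}(\theta_u+\theta_v)$. Each random pair $uv$ contributes the factor $\frac12(1+e^{2\ii(\theta_u+\theta_v)})=e^{\ii(\theta_u+\theta_v)}\cos(\theta_u+\theta_v)$, while a pair whose status is fixed contributes a factor of modulus $1$.

We can also halve the domain. Adding $\pi/2$ to every coordinate, modulo $\pi$, preserves $\mu$ and $|\Phi_I|$, and replaces $S$ by $k-S$. Hence, for every graph $H$ on $I$,
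\begin{equation}\label{cond}
\pr\bigl[G\text{ is $d$-regular}\mid G[I]=H\bigr]\le\int|\Phi_I|\,d\mu=2\int_{S\le k/2}|\Phi_I|\,d\mu .
\end{equation}
The same shift multiplies the exponential above by $e^{\ii\pi(2|E(G)|-kd)}$, which is $1$ if $kd$ is even. So for even $kd$,
\begin{equation}\label{exact}
\pr[G\text{ is $d$-regular}]=2\int_{S\le k/2}e^{\ii(k-1-2d)\sum_v\theta_v}\,\Phi\,d\mu .
\end{equation}

The following inequality is our main tool.

\begin{lemma}\label{point}
If $|I|=j\le k/10$, then
\[
|\Phi_I|\le
\begin{cases}
O(1)\,e^{-kS/2+jS_I}&\text{when } S\le32,\\[2pt]
e^{-2k-kS/16}&\text{when } 32<S\le k/2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $T=\sum_vs_vc_v$. The sum of $\sin^2(\theta_u+\theta_v)=(s_uc_v+c_us_v)^2$ over all $k^2$ ordered pairs $(u,v)$ is $2S(k-S)+2T^2$. Removing the terms with $u=v$ and halving, we get
\begin{equation}\label{identity}
\sum_{u<v}\sin^2(\theta_u+\theta_v)=S(k-S)+T^2-2\sum_vs_v^2c_v^2\ \ge\ (k-S-2)S .
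\end{equation}
Since $\sin^2(\theta_u+\theta_v)\le2s_u^2+2s_v^2$, the pairs inside $I$ contribute at most $2jS_I$ to this sum. The inequality $|\cos x|\le e^{-\frac12\sin^2x}$ now gives
\[
|\Phi_I|\le\exp\bigl(-\tfrac12(k-S-2)S+jS_I\bigr).
\]
For $S\le 32$ this is the first bound. For $32<S\le k/2$, the exponent is at most
\[
-\Bigl(\frac k4-1-\frac k{10}\Bigr)S\le-\frac{kS}8\le-2k-\frac{kS}{16}.\qedhere
\]
\end{proof}

Both bounds factorize over the coordinates, so \eqref{w} suffices to integrate them.

\begin{lemma}\label{upper}
Let $G=G(k,1/2)$ and $|I|=j\le k/10$. For every $d$ and every graph $H$ on $I$,
\[
\pr\bigl[G\text{ is $d$-regular}\mid G[I]=H\bigr]=O\bigl(e^{2j^2/k}\beta^k\bigr).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{point} to \eqref{cond}. As $\sqrt8\,e^{-2}<1$,
\begin{equation}\label{tail}
\int_{32<S\le k/2}|\Phi_I|\,d\mu\le e^{-2k}w(k/8)^k=O\bigl((\sqrt8\,e^{-2}\beta)^k\bigr)=o(\beta^k).
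\end{equation}
For the remaining region,
\[
\int_{S\le32}|\Phi_I|\,d\mu=O\bigl(w(k)^{k-j}\,w(k-2j)^j\bigr)=O\bigl((1-2j/k)^{-j/2}\beta^k\bigr).
\]
Finally, $(1-2j/k)^{-j/2}\le e^{2j^2/k}$, because $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{upper} with $I=\emptyset$, summed over $d$, a given $k$-set induces a regular graph with probability $O(k\beta^k)$. For $k\ge2n^{2/3}$ we have
\[
\binom nk\beta^k\le\Bigl(\frac{en\sqrt{2/\pi}}{k^{3/2}}\Bigr)^k\le\Bigl(\frac{e}{2\sqrt\pi}\Bigr)^k\le0.77^k .
\]
The expected number of regular induced subgraphs on at least $2n^{2/3}$ vertices is therefore at most $\sum_{k\ge2n^{2/3}}O(k\cdot0.77^k)=o(1)$.
\end{proof}

\section{The lower bound}

Let $k\equiv1\pmod4$ and $d=(k-1)/2$. Call a set of $k$ vertices \emph{good} if it induces a $d$-regular graph, and let $p_k$ be the probability that $G(k,1/2)$ is $d$-regular. The key lemma says that the case $I=\emptyset$ of Lemma~\ref{upper} is tight up to a constant factor. We prove it in the next section.

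\begin{lemma}\label{key}
$p_k=\Omega(\beta^k)$.
\end{lemma}

With this at hand, a crude second moment calculation is enough.

\begin{prop}\label{block}
Let $K=2^{31}$. There is a constant $c>0$ such that, for every $k\equiv1\pmod4$ and $N=\lceil Kk^{3/2}\rceil$, the graph $G(N,1/2)$ contains a good set with probability at least $c$.
\end{prop}

\begin{proof}
Joining each vertex of a $k$-cycle to the $(k-1)/4$ nearest vertices on either side shows that $p_k>0$. Finitely many values of $k$ can thus be absorbed into $c$, and we may assume that $k$ is large.

Let $X$ be the number of good sets. Since $\pr[X>0]\ge(\ex X)^2/\ex X^2$, we need to show that
\[
\frac{\ex X^2}{(\ex X)^2}=\sum_{j=0}^kh_j\rho_j
\]
is bounded. Here $h_j$ is the probability that a uniformly random $k$-subset of $[N]$ meets a fixed $k$-set in exactly $j$ vertices, and
\[
\rho_j=\frac{\pr[B\text{ is good}\mid A\text{ is good}]}{p_k}\qquad\text{for $k$-sets $A,B$ with }|A\cap B|=j .
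\]
A union bound over the possible intersections gives
\begin{equation}\label{h}
h_j\le\binom kj\Bigl(\frac kN\Bigr)^j\le\binom kj\bigl(K\sqrt k\,\bigr)^{-j}.
\end{equation}
Exposing the graph on $A$ reveals only those pairs of $B$ that lie inside $A\cap B$. Lemmas~\ref{upper} and~\ref{key} therefore show that $\rho_j=O(e^{2j^2/k})$ for $j\le k/10$. We split the sum into three ranges.

\medskip
\noindent{\bf Case 1: $j\le\sqrt k$.} Here $\rho_j=O(1)$. As $\sum_jh_j=1$, these terms add up to $O(1)$.

\medskip
\noindent{\bf Case 2: $\sqrt k<j\le k/10$.} Now $\binom kj\le(ek/j)^j\le(e\sqrt k)^j$, so $h_j\le(e/K)^j$ by \eqref{h}. Also $\rho_j=O(e^{j/5})$. Hence $h_j\rho_j=O(2^{-j})$.

\medskip
\noindent{\bf Case 3: $j>k/10$.} Expose the graphs on $A$ and on $B\setminus A$. For $B$ to be good, each of the $k-j$ vertices of $B\setminus A$ must have a prescribed number of neighbours in $A\cap B$. These numbers are independent $\mathrm{Bin}(j,1/2)$ variables, and each takes any given value with probability at most $j^{-1/2}\le(10/k)^{1/2}$. By Lemma~\ref{key} and the inequality $5\pi<16$,
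\[
\rho_j=O\Bigl(\Bigl(\frac{10}k\Bigr)^{(k-j)/2}\Bigl(\frac{\pi k}2\Bigr)^{k/2}\Bigr)=O\bigl(4^kk^{j/2}\bigr).
\]
By \eqref{h}, $h_j\le2^kK^{-j}k^{-j/2}$. Since $8^k\le2^{30j}$, we again get $h_j\rho_j=O(8^kK^{-j})=O(2^{-j})$.

\medskip
Altogether $\sum_jh_j\rho_j=O(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $N$ be as in Proposition~\ref{block}, and fix $\lfloor n/N\rfloor$ disjoint sets of $N$ vertices in $G(n,1/2)$. They induce independent copies of $G(N,1/2)$, so the probability that none of them contains a good set is at most $(1-c)^{\lfloor n/N\rfloor}$. This tends to $0$, because $k=o(n^{2/3})$ means that $n/N\to\infty$.
\end{proof}

\section{Proof of the key lemma}

For $k\equiv 1\pmod 4$ and $d=(k-1)/2$, formula \eqref{exact} reads
\[
p_k=2\int_{S\le k/2}\Phi\,d\mu .
\]
The domain contains the cube $Q=[-\frac12,\frac12]^k$. It is therefore enough to show that the points of the domain where $\Phi<0$ contribute $o(\beta^k)$, and that $Q$ contributes $\Omega(\beta^k)$.

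If $\Phi(\theta)<0$, then $|\theta_v|>\pi/4$ for some $v$, and so $e^{-ks_v^2/2}<e^{-k/4}$. Summing over the choice of $v$, and using Lemma~\ref{point} and \eqref{tail}, we obtain
\[
\int_{S\le k/2,\ \Phi<0}|\Phi|\,d\mu\le O\bigl(ke^{-k/4}w(k)^{k-1}\bigr)+o(\beta^k)=o(\beta^k).
\]

On $Q$ we use the inequality $\cos x\ge1-x^2/2\ge e^{-x^2/2-x^4/4}$, valid for $|x|\le1$, together with $(\theta_u+\theta_v)^4\le8(\theta_u^4+\theta_v^4)$. Writing $Z=\sum_{u<v}\theta_u\theta_v$ and $g(t)=e^{-kt^2/2-2kt^4}$, we find that
\[
\Phi\ \ge\ e^{-Z}\prod_vg(\theta_v)\ \ge\ (1-Z)\prod_vg(\theta_v)\qquad\text{on }Q .
\]
Since $g$ is even, every term of $Z\prod_vg(\theta_v)$ integrates to zero over $Q$. Moreover $g(t)\ge(1-2kt^4)e^{-kt^2/2}$, and the right-hand side is negative for $|t|>1/2$. Consequently
\[
\int_Q\Phi\,d\mu\ge\Bigl(\frac1\pi\int_{-1/2}^{1/2}g(t)\,dt\Bigr)^k
\ge\Bigl(\frac1\pi\int_{-\infty}^{\infty}(1-2kt^4)e^{-kt^2/2}\,dt\Bigr)^k
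=\Bigl(1-\frac6k\Bigr)^k\beta^k=\Omega(\beta^k).
\]
This proves Lemma~\ref{key}, and with it Theorem~\ref{main}.\qed

\section{Concluding remarks}

The computation in Section 2 allows the constant $2$ in Theorem~\ref{main}(i) to be replaced by any number greater than $(2e^2/\pi)^{1/3}=1.675\ldots$\,. Our lower bound gives away constant factors, so it does not decide whether this value is optimal.

Theorem~\ref{main}(ii) extends to every $k=o(n^{2/3})$, with any degree $d$ for which $kd$ is even and $|d-(k-1)/2|\le1$. Apart from the standard fact that a $d$-regular graph of order $k$ exists when $kd$ is even and $0\le d<k$, Section 3 uses the value of $d$ only through Lemma~\ref{key}. The next statement can take the place of that lemma. It is a special case of the formula in \cite{MW}, but it also follows quickly from our estimates.

\begin{prop}
Let $\tau$ be a fixed integer, and let $k\to\infty$ through values for which $d=(k-1-\tau)/2$ is an integer and $kd$ is even. Then
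\[
\pr[G(k,1/2)\text{ is $d$-regular}]=\bigl(\sqrt2\,e^{-\tau^2/4}+o(1)\bigr)\,w(k)^k=\Theta(\beta^k).
\]
\end{prop}

\begin{proof}
Let $\theta_1,\dots,\theta_k$ be independent, with density proportional to $e^{-\frac k2\sin^2t}$ on $[-\pi/2,\pi/2)$. By \eqref{exact} and \eqref{tail}, the probability equals $2w(k)^k\,\ex Y+o(\beta^k)$, where
\[
Y=e^{\ii\tau\sum_v\theta_v}\,e^{kS/2}\,\Phi\cdot\mathbf 1_{\{S\le32\}} .
\]
Lemma~\ref{point} shows that $Y$ is uniformly bounded.

By dominated convergence, using $|\sin t|\ge2|t|/\pi$, the variable $\sqrt k\,\theta_1$ tends to a standard normal together with all its moments. Hence $T=\sum_vs_vc_v$ tends in distribution to a standard normal, by the central limit theorem. By the inequalities of Markov and Chebyshev, the following limits hold in probability:
\[
\max_v|\theta_v|\to0,\quad \sum_v\theta_v-T\to0,\quad S\to1,\quad\sum_vs_v^2c_v^2\to1,\quad\sum_{u<v}\sin^4(\theta_u+\theta_v)\to6 .
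\]
(The last sum has variance $O(k^3\cdot k^{-4})$, as disjoint pairs give independent terms.)

Since $\log\cos x=-\frac12\sin^2x-(\frac14+o(1))\sin^4x$ as $x\to0$, the identity in \eqref{identity} yields, in probability,
\[
\log\Phi=-\tfrac12(kS+T^2-3)-\tfrac32+o(1).
\]
Thus $Y-e^{\ii\tau T-T^2/2}\to0$ in probability, and bounded convergence gives
\[
\ex Y\to\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{\ii\tau t-t^2}\,dt=\frac{e^{-\tau^2/4}}{\sqrt2}.\qedhere
\]
\end{proof}

\end{document}
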